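\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\ORS}{ORS}
\DeclareMathOperator{\poly}{poly}

\title{Sublinear Estimation of Maximum Weight Matching\\
at Unbounded Degree in $n^{2-2^{-O(1/\eps)}}$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sublinear estimator for matching approximates the value of a maximum
matching from a small part of the graph. For bipartite graphs of maximum
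degree $\Delta$, Cohen and Roghani recently obtained the optimal bound of
$\Delta^{O(1/\eps)}$ queries for additive error $\eps n$. At unbounded degree,
Bhattacharya, Kiss, and Saranurak [FOCS'23] use $n^{2-\delta}$
adjacency-matrix queries, with $\delta$ doubly exponentially small in
$1/\eps$. Cohen and Roghani ask whether $\delta=\poly(\eps)$ is possible.

We remove one of the two exponentials. For general graphs with weights in
$[0,1]$, we give an estimator that reads the neighborhoods of
$O(n^{1-\delta})$ vertices, where $\delta=e^{-7/\eps}$. It takes
$O(n^{2-\delta})$ time with the adjacency matrix and $O(\bar d\,n^{1-\delta})$
time with adjacency lists at average degree $\bar d$. To our knowledge, this
is the first truly subquadratic estimator of this accuracy in the list model.
For unweighted graphs we also prove a bound of $O(t\cdot n^{2-\eps/8})$
queries, where $t$ is the ordered Ruzsa--Szemer\'edi number for linear-size
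matchings. So the question has a positive answer, with $\delta$ linear in
$\eps$, unless $t$ grows polynomially. The unconditional question stays open.

Our method updates vertex prices and raises the sampling rates of the edges
that the prices fail to cover. The rates are evaluated lazily. As a result,
the exponent depends on how far the rates of an optimal matching can rise,
and it does not depend on the number of price updates.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices with edge weights $w_e\in[0,1]$.
We write $\nu(G)$ for the largest weight of a matching. In an
\emph{unweighted} graph all weights equal one. We ask how much of $G$ must be
read to approximate $\nu(G)$ almost exactly when degrees are unrestricted.
Estimators in this regime lead to algorithms for dynamic
matching~\cite{BKS23} and for earth mover's distance~\cite{BR24}.

\paragraph{The query models.}
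An \emph{adjacency-matrix query} tells whether a given pair is an edge. An
\emph{adjacency-list query} gives the degree or the $i$-th neighbor of a
vertex. Edges are reported with their weights. Our main algorithm uses a
single operation, the \emph{probe}, which lists all edges at a vertex. Either
model implements a probe with $O(n)$ queries. Probes are the vertex queries
of~\cite{ABC26}.

\paragraph{Approximation guarantees.}
An \emph{$(\alpha,\eta n)$-estimate} is a number $\widehat\nu$ with
$\alpha\nu(G)-\eta n\le\widehat\nu\le\nu(G)$. The additive term is unavoidable
in the matrix model, where detecting a lone edge takes $\Omega(n^2)$ queries.
Accuracy parameters are constants throughout. The object of study is their
effect on the exponent of $n$.

\paragraph{Known algorithms.}
For maximum degree $\Delta$, the work of Parnas and Ron~\cite{PR07}, Nguyen
and Onak~\cite{NO08}, and Yoshida, Yamamoto, and Ito~\cite{YYI12} led to a
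$(1,\eps n)$-estimate with $\Delta^{O(1/\eps^2)}$ queries. Cohen and
Roghani~\cite{CR26} reduced this to $\Delta^{O(1/\eps)}$ for bipartite graphs.
These bounds exceed the input size once $\Delta\ge n^{C\eps}$ for a suitable
constant $C$.

For arbitrary degrees, Behnezhad~\cite{Beh21} obtains a
$(1/2,\eps n)$-estimate in near-linear time, and ratios near $2/3$ are
possible in truly subquadratic time~\cite{BRR23s}. Bhattacharya, Kiss, and
Saranurak~\cite{BKS23} obtain a $(1,\eps n)$-estimate in
$n^{2-\delta(\eps)}$ time, for unweighted graphs in the matrix model. Beretta
and Rubinstein~\cite{BR24} prove a bound of the same form for earth mover's
distance.

The algorithm of~\cite{BKS23} stacks matching oracles for induced subgraphs,
and each new oracle costs a constant factor in $\delta$. It follows
McGregor's augmentation scheme~\cite{McG05}, and the resulting $\delta(\eps)$
is doubly exponentially small~\cite{CR26}. Streaming schemes with
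$\poly(1/\eps)$ passes are now known~\cite{FMU22,Ter26}. Stacking oracles
along one of them can be expected to give $\delta=2^{-\poly(1/\eps)}$, with
the number of oracle calls in the exponent, though we know of no written
account. Our exponent is independent of the number of calls.

\paragraph{Known lower bounds.}
Behnezhad, Roghani, and Rubinstein prove a lower bound of
$\Delta^{\Omega(1/\eps)}$ at small degrees~\cite{BRR23}. They also show that
$\delta(\eps)$ must tend to zero with $\eps$ in the list model~\cite{BRR24}.
The same holds in the matrix model~\cite{ABRR25}. These results are
consistent with $n^{2-\poly(\eps)}$ queries, and Cohen and
Roghani~\cite{CR26} pose that bound as an open problem.

\subsection{Our results}

\begin{theorem}[Estimation at unbounded degree]\label{thm:main}
Fix $0<\eps,\eta<1/2$, and let $\delta=e^{-7/\eps}$. There is a randomized
algorithm that makes $O(n^{1-\delta})$ probes to a weighted graph $G$ and,
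with probability $1-o(1)$, has the following guarantees.
\begin{enumerate}[label=(\alph*)]
\item It returns a $(1-\eps,\eta n)$-estimate $\widehat\nu$.
\item It can then report the mate of any vertex in one fixed matching of
weight at least $\widehat\nu$, with $O(\sqrt n)$ further probes per vertex.
\end{enumerate}
The estimate takes $O(n^{2-\delta})$ time in the matrix model. In the list
model it takes $O(\bar d\,n^{1-\delta})$ time, given an upper bound
$\bar d\ge1$ on the average degree.
\end{theorem}

The exponent does not depend on $\eta$, and $\eta=\eps/2$ gives additive
error $\eps n$. In the list model, the algorithm reads a polynomially small
fraction of the input at every density.

\begin{corollary}[Applications]\label{cor:apps}
For every fixed $\eps>0$, the following can be computed with probability at
least $0.9$, where $\delta=2^{-O(1/\eps)}$.
\begin{enumerate}[label=(\alph*)]
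\item A purely multiplicative $(1-\eps)$-approximation of $\nu(G)$ for
unweighted $G$, in $O(n^{2-\delta})$ time in the list model.
\item The earth mover's distance between the uniform distributions on two
$n$-point sets, with costs in $[0,1]$, within $\pm\eps$ in $O(n^{2-\delta})$
time.
\item The relative distance to monotonicity of a Boolean function on any
known $n$-element poset, within $\pm\eps$, from $O(n^{1-\delta})$ function
values.
\end{enumerate}
\end{corollary}

Our second result has an exponent linear in $\eps$, at the price of a
combinatorial factor. The \emph{ordered Ruzsa--Szemer\'edi number}
$\ORS(N,r)$, introduced in~\cite{BG24}, is the largest length of a sequence
$M_1,M_2,\ldots$ of $r$-edge matchings on $N$ vertices in which, for $i<j$, no
edge of $M_j$ has both endpoints in $V(M_i)$.

\begin{theorem}[An exponent linear in $\eps$]\label{thm:ors}
Fix $0<\eps,\eta<1/2$. For unweighted graphs, in either model, a
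$(1-\eps,9\eta n)$-estimate can be computed with probability $1-o(1)$ from
\[
O\bigl(\ORS(2n,\lceil\eta n\rceil)\cdot n^{2-\eps/8}\bigr)
\]
queries. No bound on running time is claimed.
\end{theorem}

It is open whether this factor is $n^{o(1)}$ for every fixed $\eta$.
Pratt~\cite{Pra26} showed that polynomial growth would carry over to ordinary
Ruzsa--Szemer\'edi graphs with linear-size induced matchings, for which the
question goes back to~\cite{FLN02}. If the factor is $n^{o(1)}$, then
Theorem~\ref{thm:ors} answers the question of~\cite{CR26}. Conversely, a lower
bound that rules out $n^{2-\Omega(\eps)}$ would prove that the factor is
polynomial for infinitely many $n$. We do not obtain $n^{2-\poly(\eps)}$
unconditionally.

\subsection{Technical overview and roadmap}

We construct local access to a subgraph $W$ of constant degree with
$\nu(W)\ge(1-\eps)\nu(G)-O(\eta n)$. A bounded-degree algorithm on $W$ then
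gives the estimate (Section~\ref{sec:est}).

\subsubsection{Prices and uncovered edges}

Every vertex has a price. An edge is \emph{uncovered} if its weight exceeds
the sum of its two prices by more than $\eta$. When we find a large matching
of new uncovered edges, we add it to $W$ and raise the prices of its
endpoints. When the prices are too high in total, we lower them.
Section~\ref{sec:prices} shows that after $R=2\eta^{-4}$ such steps, $W$
contains a matching of the target weight. Odd sets appear only in this proof.

\subsubsection{Reweighting with lazy evaluation}

Computing a price requires a recursive exploration, so we cannot test all
edges at a vertex for being uncovered. Instead, edges carry \emph{rates} that
sum to $O(\log n)$ at every vertex. A stage samples uncovered edges at
$\lambda$ times their rates. If the sample has a large matching, we take a
step. Otherwise, we can multiply the rates of uncovered edges by $\lambda$,
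away from a small vertex set, without overloading any vertex
(Section~\ref{sec:method}). This raises the rates on an $\eps$ fraction of an
optimal matching, and no rate is raised beyond one.

To list the sampled edges at a vertex, we replay the stages and discard an
edge once its rate can no longer reach its random threshold. The cheap early
stages are evaluated on many edges, and the expensive late ones on few. Each
stage then multiplies the cost of a price by about $\lambda^4$
(Section~\ref{sec:local}).

\subsubsection{Initial rates from a vertex sample}

Uniform initial rates of $1/n$ would have too far to rise. In
Section~\ref{sec:rates} we compute the prices of about $n/d$ random vertices
and probe them. This gives rates under which either the sample has a large
matching, or all uncovered edges away from a small vertex set have rate at
least $1/d$.

If a price costs $\Lambda^4$ probes, we can afford $d=\Lambda^5$. We choose
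$\lambda=\Lambda^{1/R}$. A rate of $1/d$ can then be raised at most $5R$
times, so there are $O(R/\eps)$ stages. Each stage multiplies $\log\Lambda$
by $1+1/R$. The total factor is $e^{O(1/\eps)}$, whatever the value of $R$.
For Theorem~\ref{thm:ors}, we instead identify one sparse subgraph in
advance, so that $d$ never grows (Section~\ref{sec:ors}).

\subsection{Broader context}

\paragraph{Reweighting.}
Raising the weights of violated constraints is Clarkson's
method~\cite{Cla95}, which Assadi~\cite{Ass24} applied to matching in
streams. Our price steps follow the relaxation method for linear
inequalities~\cite{MS54}. The sparsity left by a greedy matching of a sample
is the filtering principle of~\cite{LMSV11}. Oversampling to find the
neighbors that might matter later is used by Ghaffari and Uitto~\cite{GU19}.
Cohen and Roghani~\cite{CR26} also sample from weights that are never
computed in full, using Bernoulli factories.

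\paragraph{Vertex sampling and matching covers.}
Sampling from a hidden vertex set and discarding the vertices with many
neighbors in it is central to~\cite{BRR23s,BKS23}. Section~\ref{sec:rates}
combines that idea with load-based peeling, as in~\cite{GGK18,KMNT20}.
Section~\ref{sec:ors} builds on the link between matching covers and
Ruzsa--Szemer\'edi graphs~\cite{GKK12,BG24}. Its list of empty rectangles
resembles the one kept by Larsen and Williams~\cite{LW17}.

\section{Preliminaries}

\subsection{Conventions}

We let $n\to\infty$ with $\eps,\eta$ fixed. Constants in resource bounds may
depend on $\eps$ and $\eta$, as may the power of $\log n$ hidden by $\tO$.
Constants in $O(1/\eps)$ and $\Omega(\eps)$ are absolute. Arithmetic and
uniform random reals have unit cost. Random values attached to vertices and
edges are drawn on first use and kept in a dictionary. An execution that
exceeds its stated budget is aborted and counts as a failure.

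For a function $a$ on edges, $a(F)$ is its sum over an edge set $F$. The
\emph{load} of $a$ at $v$ is its sum over the edges at $v$. The edges of $F$
with no endpoint in $U$ form $F-U$. In
Sections~\ref{sec:prices}--\ref{sec:local}, $1/\eta\ge4$ is an integer.

\subsection{Tools}

If $X$ is a sum of independent variables in $[0,b]$ and has mean $m$, then
Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\Prob\{|X-m|>m/2+\beta\}\le2e^{-\beta/(5b)}\qquad(\beta>0).
\end{equation}

\begin{theorem}[Matching duality; \cite{Edm65,CM78}]\label{thm:dual}
For every weighted graph $W$, there are numbers $p_v\ge0$, a laminar family of
odd vertex sets $B$, and numbers $q_B\ge0$, such that
$p_u+p_v+\sum_{B\ni u,v}q_B\ge w_{uv}$ on every edge and
$\sum_vp_v+\sum_Bq_B(|B|-1)/2=\nu(W)$.
\end{theorem}

The \emph{greedy matching} for an order of the edges takes each edge whose
endpoints are still free. The \emph{greedy oracle} decides whether an edge is
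taken. It calls itself on the earlier adjacent edges, in order, until it
finds one that is taken.

\begin{theorem}[Greedy oracle; \cite{YYI12}]\label{thm:yyi}
Order the edges of an $n$-vertex graph of maximum degree $s$ uniformly at
random. Suppose that every vertex runs the greedy oracle on each of its
edges. Then the expected total number of calls is at most $ns^2$.
\end{theorem}

This is the bound of~\cite{YYI12} for greedy independent sets, applied to the
line graph. That bound says that the expected number of calls, summed over
all starting points, is at most the number of vertices plus the number of
edges.

\begin{lemma}[Residual sparsity]\label{lem:residual}
Sample each edge $e$ of a graph independently with probability $p_e$, and
take the greedy matching of the sample in a fixed order. With probability at
least $1-n^{-2}$, the restriction of $p$ to edges with two unmatched endpoints
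has load at most $3\ln n$ at every vertex.
\end{lemma}
\begin{proof}
Fix $v$ and reveal the sample in the given order. Let $\sigma$ be the running
sum of $p_e$ over the edges at $v$ whose endpoints are both free at their
turn. Sampling such an edge matches $v$. Since $(1-p)e^p\le1$, the process
$\mathbf 1[v\text{ is free}]\,e^\sigma$ is a supermartingale. So $v$ ends free
with $\sigma>3\ln n$ with probability at most $n^{-3}$. Every edge at $v$
whose endpoints both end free is counted in $\sigma$.
\end{proof}

\begin{lemma}[Constant degree; cf.~\cite{NO08}]\label{lem:bounded}
For fixed $b$ and $\eta$, there is a randomized rule that, on weighted graphs
$W$ of maximum degree $b$, outputs a matching of weight at least
$\nu(W)-\eta n$ with probability $1-o(1)$. The mate of a vertex depends only
on the edges and independent vertex seeds within constant distance.
\end{lemma}
\begin{proof}
Put $k=\lceil12/\eta\rceil$ and start from $N=\emptyset$. In each round,
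every connected set of at most $k$ vertices draws a random priority. A set
wins if it beats all sets that meet it, which has probability at least some
$c=c(b,k)>0$. Every winning set that no edge of $N$ leaves replaces its part
of $N$ by a maximum weight matching of its induced subgraph.

Let $M^*$ be optimal. Deleting at most $3n/k$ edges of $M^*$ cuts the paths
and cycles of $N\triangle M^*$ into components of at most $k$ vertices. No
edge of $N$ leaves such a component. Their available gains sum to at least
$g=\nu(W)-w(N)-3n/k$, so a round gains at least $cg$ in expectation. After
constantly many rounds, the expected deficit is at most $\eta n/2$. Each seed
affects $O(1)$ mates, so the bounded differences inequality~\cite{McD89}
completes the proof.
\end{proof}

\section{Matching through vertex prices}\label{sec:prices}

This section reduces the construction of $W$ to a constant number of steps.

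\paragraph{Prices.}
Let $\theta=\eta^2$ and $\mathcal Y=\{0,\theta,2\theta,\ldots,1\}$. For prices
$y\in[0,1]^V$ and a matching $N$, define
\[
L(y,N)=w(N)+\sum_{v\notin V(N)}y_v
=\sum_vy_v+\sum_{uv\in N}(w_{uv}-y_u-y_v).
\]
The uncovered edges form the set
$\Gamma(y)=\{uv\in E: w_{uv}>y_u+y_v+\eta\}$.

\paragraph{Steps.}
Fix a target $\mu\ge0$. Start with $y=0$ and $W=\emptyset$, and allow two
kinds of steps.
\begin{itemize}
\item A \emph{descent} takes a matching $N\subseteq W$ with
$L(y,N)\ge\mu+2\eta n$. It lowers every price outside $V(N)$ by $\theta$.
\item An \emph{ascent} takes a matching $M\subseteq\Gamma(y)\setminus W$ with
$|M|\ge\eta n$. It raises every price in $V(M)$ by $\theta$ and adds $M$ to
$W$.
\end{itemize}
Prices are clipped to $[0,1]$, so they stay in $\mathcal Y$.

\begin{lemma}[Comparison prices]\label{lem:compare}
For every $W\subseteq E$, there are $z\in[0,1]^V$ and $Z\subseteq W$ with
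$|Z|\le n/(2\eta)$ such that:
\begin{enumerate}[label=(\alph*)]
\item $z_u+z_v\ge w_{uv}$ for every $uv\in W\setminus Z$;
\item $L(z,N)\le\nu(W)+\eta n$ for every matching $N\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $p,q$ from Theorem~\ref{thm:dual}. Call a set of the family small if it
has at most $1/\eta$ vertices, and large otherwise. Let $Z$ consist of the
edges inside small sets. By laminarity, $Z$ has maximum degree below
$1/\eta$. Put $z_v=p_v+\frac12\sum_{B\ni v,\ B\text{ large}}q_B$. Then (a)
holds. A matching has at most $(|B|-1)/2$ edges inside $B$, so
\[
L(z,N)\le\sum_vz_v+\sum_{B\text{ small}}q_B\frac{|B|-1}2
=\nu(W)+\frac12\sum_{B\text{ large}}q_B\le(1+\eta)\nu(W).
\]
Finally, replace $z_v$ by $\min\{1,z_v\}$. This preserves (a) and does not
increase $L(z,N)$.
\end{proof}

\begin{lemma}[Number of steps]\label{lem:steps}
After $R:=2\eta^{-4}$ or more steps, $\nu(W)>\mu$.
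\end{lemma}
\begin{proof}
Suppose that the final $W$ has $\nu(W)\le\mu$, and take $z,Z$ for it from
Lemma~\ref{lem:compare}. We track $\|y-z\|_2^2$. It starts at a value of at
most $n$, and clipping does not increase it.

In a descent, $\sum_{v\notin V(N)}(y_v-z_v)=L(y,N)-L(z,N)\ge\eta n$. The
squared distance therefore drops by at least
$2\theta\eta n-\theta^2n\ge\eta^4n$.

In an ascent, $z_u+z_v-y_u-y_v$ is at least $\eta$ on $M\setminus Z$ and at
least $-1$ on $M\cap Z$. Hence
$\sum_{v\in V(M)}(z_v-y_v)\ge\eta^2n-2|M\cap Z|$, and the drop is at least
$\eta^4n-4\eta^2|M\cap Z|$.

Different ascents use disjoint edge sets. The total drop is thus at least
$R\eta^4n-4\eta^2|Z|\ge2n-2\eta n>n$, a contradiction.
\end{proof}

\section{Initial rates from a vertex sample}\label{sec:rates}

We now assign rates to all edges while computing only a few prices. The
method of Section~\ref{sec:method} uses just the following properties.

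\begin{definition}[Valid rates]\label{def:valid}
A function $a:E\to\mathbb R_{\ge0}$ is \emph{$d$-valid} for $y$ if:
\begin{enumerate}[label=(\alph*)]
\item every value of $a$ is $O(1/d)$, and every load is $O(\log n)$;
\item for every $U\subseteq V$, the edges $e\in\Gamma(y)$ with $a(e)<1/d$
have a vertex cover of size at most
$32|U|+4a(\Gamma(y)-U)+O(n/\log n)$.
\end{enumerate}
It is \emph{explicit} if $a(uv)$ can be computed from $u$, $v$, $w_{uv}$, and
stored data in $\tO(1)$ time, without probes.
\end{definition}

\subsection{Rates for a hidden induced subgraph}

\begin{lemma}[Sampled peeling]\label{lem:peel}
Let $H$ be a graph on $N$ vertices, let $A$ be a set of its vertices, and let
$\log^3N\le d\le N/2$. With $\tO(N/d)$ probes and tests of membership in $A$,
one can compute explicit rates $a$ on $H$ such that, with probability
$1-o(1)$:
\begin{enumerate}[label=(\alph*)]
\item every value of $a$ is at most $2/d$, and every load is at most
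$3\log N$;
\item for every $U\subseteq A$, the edges of $H[A]$ with $a(e)<1/d$ have a
vertex cover of size at most $32|U|+4a(H[A]-U)+O(N/\log N)$.
\end{enumerate}
Up to logarithmic factors, the time is that needed to read the probes.
\end{lemma}
\begin{proof}
Put $J=\lceil\log_2(N/d)\rceil$ and $b_j=2^{J-j}d$, so $b_0\ge N$ and
$b_J=d$. Each sample below contains every vertex independently with
probability $(\log^3N)/d$. We probe all sampled vertices and test their
membership in $A$.

\emph{Peeling.} We build sets $V(H)=C_0\supseteq\cdots\supseteq C_J$. Let
$t_j(v)$ be the number of neighbors of $v$ in $A\cap C_j$, divided by $b_j$.
For $j=0,\ldots,J-1$, a fresh sample gives the usual unbiased estimate
$\hat t_j(v)$ for all $v$ at once. Set
\[
C_{j+1}=\Bigl\{v\in C_j:\sum_{h\le j}\hat t_h(v)<1\Bigr\},\qquad
\alpha(uv)=\sum_{j\le J:\ u,v\in C_j}\frac1{b_j}.
\]
Then $\alpha\le2/d$, and $\alpha\ge1/d$ on edges inside $C_J$. By
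\eqref{eq:bern} and a union bound, we may assume that
$|\hat t_j(v)-t_j(v)|\le t_j(v)/2+1/(4J)$ for all $j$ and $v$.

For any vertex $v$, let $\ell(v)$ be the sum of $\alpha(uv)$ over its
neighbors $u\in A$. If $j$ is the last index with $v\in C_j$, then
$\ell(v)=\sum_{h\le j}t_h(v)$. We claim that
\begin{equation}\label{eq:ell}
\ell(v)\le8\ \text{ for all }v,\qquad
\ell(v)\ge1/2\ \text{ for }v\notin C_J.
\end{equation}
If $j=0$, then $\ell(v)\le1$. If $j\ge1$, then $v\in C_j$ gives
$\sum_{h<j}t_h(v)\le5/2$, and $t_j(v)\le2t_{j-1}(v)\le5$. This proves the
upper bound. If $j<J$, then
$1\le\sum_{h\le j}\hat t_h(v)\le\frac32\ell(v)+\frac14$, which proves the
lower bound.

\emph{Removing large loads.} Let $\sigma(v)$ be the load of $\alpha$ at $v$
in the whole graph $H$. By \eqref{eq:bern}, one more sample estimates every
$\sigma(v)$ within $\sigma(v)/2+1/4$. Let $Y$ consist of the vertices whose
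estimate exceeds $\log N$. Define $a=0$ on edges that meet $Y$, and
$a=\alpha$ elsewhere. This gives (a). Every $v\in Y$ has
$\sigma(v)\ge\frac12\log N$, whereas
$\sum_{v\in A}\sigma(v)=\sum_u\ell(u)\le8N$. Thus $|Y\cap A|\le16N/\log N$.

\emph{The vertex cover.} Every edge of $H[A]$ with $a(e)<1/d$ meets
$A\setminus C_J$ or $Y\cap A$. By \eqref{eq:ell},
\[
|A\setminus C_J|\le2\sum_{v\in A}\ell(v)=4\alpha(H[A])
\le4\bigl(8|U|+8|Y\cap A|+a(H[A]-U)\bigr).
\]
This proves (b).

The estimates are counters at the neighbors of sampled vertices. Every other
vertex lies in $C_J\setminus Y$ and needs no storage. This gives the time
bound and explicitness.
\end{proof}

\subsection{Rates for the uncovered edges}

\begin{corollary}\label{cor:rates}
Let $y\in\mathcal Y^V$ and $\log^4n\le d\le\sqrt n$. With $\tO(n/d)$ probes
and price evaluations, one can compute explicit rates that are $d$-valid for
$y$ with probability $1-o(1)$.
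\end{corollary}
\begin{proof}
Define $H$ on $V\times\mathcal Y$ by joining $(u,c)$ and $(v,c')$ when
$uv\in E$ and $w_{uv}>c+c'+\eta$. It has $O(n)$ vertices, and one probe of
$G$ answers a probe of $H$. For $A=\{(v,y_v):v\in V\}$, the graph $H[A]$ is a
copy of $\Gamma(y)$. Apply Lemma~\ref{lem:peel}, and give each edge of $G$
the sum of the rates of its copies in $H$. Values and loads grow by constant
factors. The rate of an uncovered edge is at least that of its copy in
$H[A]$, so the cover bound is preserved.
\end{proof}

\section{The reweighting method}\label{sec:method}

We describe the method here as a process on the whole graph.
Section~\ref{sec:local} shows how to evaluate it at single vertices.

\paragraph{Schedules.}
A \emph{schedule} consists of a constant $K$ and numbers $\Lambda_1\ge1$ and
$n^{\Omega(1)}\le\lambda_1\le\cdots\le\lambda_T$, where
$T=R+\lfloor K/\eps\rfloor$. We put
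\[
d_i=\lambda_i^K,\qquad \Lambda_{i+1}=\lambda_i\Lambda_i.
\]

\paragraph{One stage.}
Fix a target $\mu\ge0$. Start with $y_1=0$, $W_1=\emptyset$, and rates
$\pi_0^+=0$. Write $\Gamma_i=\Gamma(y_i)$. Stage $i=1,\ldots,T$ proceeds as
follows, with fresh randomness in each item.
\begin{enumerate}[label=(\arabic*)]
\item \emph{Add rates.} Obtain explicit rates $a_i$ that are $d_i$-valid for
$y_i$. Set $\pi_i=\pi_{i-1}^++a_i$.

\item \emph{Sample.} Give each edge a uniform threshold $r_i(e)\in[0,1]$. Let
\[
S_i=\{e\in\Gamma_i\setminus W_i: r_i(e)\le\lambda_i\pi_i(e)\}.
\]

\item \emph{Match.} Take the greedy matching of $S_i$ in a random order. Put
$s_i=\lambda_i\log^2n$. A vertex \emph{times out} if running the greedy oracle
on all its edges takes more than $s_i^2\log n$ calls. Let $U_i$ consist of
the vertices that are matched or time out. Let $M_i$ consist of the greedy
edges neither of whose endpoints times out.

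\item \emph{Raise rates.} Let $B_i=(\Gamma_i\setminus W_i)-U_i$. Set
$\pi_i^+=\lambda_i\pi_i$ on $B_i$, and $\pi_i^+=\pi_i$ elsewhere.

\item \emph{Step.} Apply Lemma~\ref{lem:bounded} to the edges of $W_i$ with
positive reduced weight $w_{uv}-y_i(u)-y_i(v)$, using these weights. Call the
result $N_i$. Estimate $L(y_i,N_i)$ and $|M_i|$ within $\pm\eta n$.
If the first estimate is at least $\mu+3\eta n$, make a descent with $N_i$.
Otherwise, if the second is at least $2\eta n$, make an ascent with $M_i$.
Otherwise make no step, and call the stage \emph{quiet}. The outcome is
$(y_{i+1},W_{i+1})$.
\end{enumerate}
Each $W_i$ has maximum degree at most $T$. Both quantities in item (5) are
sums of vertex contributions in $[0,1]$, so $O(\log n)$ random vertices
suffice to estimate them.

\subsection{Approximation guarantee}

\begin{theorem}\label{thm:method}
Suppose that each $a_i$ is valid with probability $1-o(1)$, and that
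$\mu\le(1-\eps)\nu(G)-300\eta n$. Then $\nu(W_{T+1})>\mu$ with probability
$1-o(1)$.
\end{theorem}

We first collect the events used in the proof and in the cost analysis. For
$h\le i$, define
\[
\varphi_{h,i}=\frac{\Lambda_{i+1}}{\Lambda_h}
\Bigl(\pi_h+\sum_{h<j\le i}a_j\Bigr).
\]
Since $\pi_{j+1}\le\lambda_j\pi_j+a_{j+1}$, we have
\begin{equation}\label{eq:forecast}
\varphi_{h,i}\ge\varphi_{i,i}=\lambda_i\pi_i.
\end{equation}

\begin{lemma}[Stage invariants]\label{lem:events}
Suppose that each $a_i$ is valid with probability $1-o(1)$. For any target,
with probability $1-o(1)$, the following hold in every stage $i$.
\begin{enumerate}[label=(\alph*)]
\item The rates $a_i$ are valid, and every load of $\pi_i$ is $O(\log n)$.
\item For each $h\le i$, every vertex has at most
$(\Lambda_{i+1}/\Lambda_h)\log^2n$ edges with $r_i(e)\le\varphi_{h,i}(e)$.
\item At most $\eta n$ vertices time out.
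\item Restricted to $B_i$, the function $\lambda_i\pi_i$ has values below $1$
and loads at most $3\ln n$.
\item The matching $N_i$ and the two estimates have their stated accuracy.
\end{enumerate}
\end{lemma}
\begin{proof}
There are constantly many stages, and we treat them in order. By part (d) for
the earlier stages, each stage adds $O(\log n)$ to a load. This gives (a).

The thresholds $r_i$ are independent of $\varphi_{h,i}$, whose loads are
$O((\Lambda_{i+1}/\Lambda_h)\log n)$. So \eqref{eq:bern} gives (b). In
particular, $S_i$ has maximum degree at most $s_i$. By
Theorem~\ref{thm:yyi}, the expected number of timeouts is at most $n/\log n$,
and Markov's inequality gives (c).

Both endpoints of an edge $e\in B_i$ are free in the greedy matching. Hence
$e\notin S_i$, and $\lambda_i\pi_i(e)<r_i(e)\le1$. The load bound in (d) is
Lemma~\ref{lem:residual}, applied to $\Gamma_i\setminus W_i$ after fixing a
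random order of all its edges. Part (e) follows from Lemma~\ref{lem:bounded}
and Hoeffding's inequality.
\end{proof}

\subsection{Counting quiet stages}

Assume the events of Lemma~\ref{lem:events} and the bound on $\mu$ in
Theorem~\ref{thm:method}. Fix a maximum weight matching $M^*$ of $G$. We say
that stage $i$ \emph{charges} an edge $e$ if $e\in B_i$ and $a_i(e)\ge1/d_i$.

\begin{lemma}[Charges per edge]\label{lem:few}
Every edge is charged fewer than $K$ times.
\end{lemma}
\begin{proof}
Suppose that $e$ is charged $k$ times, first in stage $j$ and last in stage
$i$. Then $\pi_j(e)\ge\lambda_j^{-K}$. Rates never decrease, and each charge
multiplies the rate by at least $\lambda_j$. By Lemma~\ref{lem:events}(d),
$\lambda_j^{k-K}\le\lambda_i\pi_i(e)<1$.
\end{proof}

\begin{lemma}[Charges per quiet stage]\label{lem:many}
A quiet stage charges edges of $M^*$ of total weight at least $\eps\nu(G)$.
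\end{lemma}
\begin{proof}
Let stage $i$ be quiet. Then $L(y_i,N_i)\le\mu+4\eta n$. Since $N_i$ is
within $\eta n$ of optimal for the reduced weights,
$L(y_i,M^*\cap W_i)\le\mu+5\eta n$.

An edge $uv\in M^*$ outside $W_i\cup\Gamma_i$ has weight at most
$y_i(u)+y_i(v)+\eta$, and both prices are counted in $L(y_i,M^*\cap W_i)$.
Therefore
\begin{equation}\label{eq:uncovered}
w\bigl(M^*\cap(\Gamma_i\setminus W_i)\bigr)
\ge\nu(G)-\mu-6\eta n\ge\eps\nu(G)+294\eta n.
\end{equation}

Quietness also gives $|M_i|\le3\eta n$. A vertex of $U_i$ outside $V(M_i)$
either times out or is the mate of a vertex that does. So $|U_i|\le8\eta n$.
Next, $\Gamma_i-U_i\subseteq B_i\cup W_i$, and hence
\[
a_i(\Gamma_i-U_i)\le\pi_i(B_i)+a_i(W_i)
\le\frac{3n\ln n}{\lambda_i}+O(n/d_i)=o(n).
\]
By validity, $256\eta n+o(n)$ vertices cover all edges of $\Gamma_i$ with
$a_i(e)<1/d_i$. Every edge counted in \eqref{eq:uncovered} is charged unless
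it meets this cover or $U_i$. As $M^*$ is a matching, these exceptions have
weight at most $264\eta n+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:method}]
Let $q$ be the number of quiet stages. Lemmas~\ref{lem:few}
and~\ref{lem:many} give $q\eps\nu(G)\le K\nu(G)$. Since $\mu\ge0$ forces
$\nu(G)>0$, we get $q\le\lfloor K/\eps\rfloor$. At least $R$ stages therefore
make a step. By Lemma~\ref{lem:events}(e), these steps meet the conditions of
Section~\ref{sec:prices}, and Lemma~\ref{lem:steps} applies.
\end{proof}

\section{Lazy local evaluation}\label{sec:local}

Besides its random choices, the algorithm stores only the data defining each
$a_i$ and the kind of step made in each stage. Everything else is recomputed
on demand.

\subsection{Listing the sampled edges}

The \emph{$i$-record} of a vertex $v$ consists of its prices $y_h(v)$ and its
weighted edges in $W_h$, for $h\le i$, together with its membership in $U_h$,
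for $h<i$. The $1$-record is known in advance. The $i$-records of $u$ and $v$
determine $\pi_i(uv)$ and whether $uv\in\Gamma_i\setminus W_i$. Since the
rates $a_j$ are explicit, the $h$-records of $u$ and $v$ already determine
$\varphi_{h,i}(uv)$.

The procedure $\mathsf{List}_i(v)$ runs as follows.
\begin{enumerate}[label=(\arabic*)]
\item Compute the $i$-record of $v$. Probe $v$ and put all its edges in a
list.
\item For $h=1,\ldots,i$, go through the edges $uv$ still in the list.
Compute the $h$-record of $u$, and discard $uv$ if
$r_i(uv)>\varphi_{h,i}(uv)$.
\item Return the remaining edges that lie in $\Gamma_i\setminus W_i$.
\end{enumerate}
By \eqref{eq:forecast}, the output is exactly the set of edges of $S_i$ at
$v$.

\subsection{Probes and running time}

\begin{proposition}[Cost of a record]\label{prop:cost}
Under the events of Lemma~\ref{lem:events}, every $i$-record can be computed
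with $Q_i=\tO(\Lambda_i^4)$ probes. The step of stage $i$ can be selected with
$\tO(\Lambda_{i+1}^4)$ probes. If all degrees are at most $\Delta\ge1$, the
time is $\tO(\Delta)$ times these bounds.
\end{proposition}
\begin{proof}
We use induction on $i$. A $1$-record needs no probes. In
$\mathsf{List}_i(v)$, an $h$-record with $h\ge2$ is computed only for edges
that passed test $h-1$. By Lemma~\ref{lem:events}(b), these records cost
\[
\tO\Bigl(\frac{\Lambda_{i+1}}{\Lambda_{h-1}}\Lambda_h^4\Bigr)
=\tO\bigl(\lambda_i\lambda_{h-1}\Lambda_i\Lambda_h^3\bigr)
\le\tO(\lambda_i^2\Lambda_i^4)
\]
probes in total. Summing over the constantly many $h$ gives the same bound
for $\mathsf{List}_i(v)$.

Each call of the greedy oracle needs two lists. Running it at a vertex until
it finishes or times out takes $\tO(\lambda_i^2)$ calls. Doing so at $v$ and
at its mate determines whether $v\in U_i$ and finds the edge of $M_i$ at $v$.
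The cost is $\tO(\lambda_i^4\Lambda_i^4)=\tO(\Lambda_{i+1}^4)$.

The edge of $N_i$ at $v$ depends on a neighborhood of constant radius in the
constant-degree graph $W_i$. It costs $O(Q_i)$ probes. These data give the
contributions of $v$ to both estimates. Once the step is selected, they also
give the $(i+1)$-record of $v$.

Each stage adds a constant to the power of $\log n$. Apart from recursive
calls, $\mathsf{List}_i$ takes $\tO(\Delta)$ time, and so does each call of
the greedy oracle. The time bound follows by the same induction.
\end{proof}

\section{The estimator and its applications}\label{sec:est}

\subsection{Completing the main guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=e^{-1-5/\eps}/10$, and note that $\kappa>e^{-7/\eps}=\delta$. Use
the schedule
\[
K=5R,\qquad\Lambda_1=n^\kappa,\qquad\lambda_i=\Lambda_i^{1/R}.
\]
Then $d_i=\Lambda_i^5$. Since $T/R\le1+5/\eps$,
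\[
\Lambda_{T+1}=n^{\kappa(1+1/R)^T}\le n^{\kappa e^{T/R}}\le n^{1/10}.
\]
So $d_i\le\sqrt n$, and Corollary~\ref{cor:rates} supplies $a_i$. By
Proposition~\ref{prop:cost}, this takes
\[
\tO\Bigl(\frac n{d_i}\Lambda_i^4\Bigr)=\tO(n/\Lambda_i)\le\tO(n^{1-\kappa})
\]
probes. The rest of the stage takes $\tO(n^{2/5})$ probes.

Run the method independently for each target
$\mu\in\{0,\eta n,2\eta n,\ldots,n\}$, and let $W$ be the union of the final
graphs. It has constant degree, and its edges at a vertex cost $\tO(n^{2/5})$
probes. Theorem~\ref{thm:method}, applied to the largest target that meets
its hypothesis, gives
\[
\nu(W)\ge(1-\eps)\nu(G)-301\eta n.
\]
If no target meets the hypothesis, this inequality is trivial.

Apply Lemma~\ref{lem:bounded} to $W$ to obtain a matching $M$ with local
access. Estimate $w(M)$ within $\eta n$ from $O(\log n)$ random vertices, and
subtract $\eta n$. The result satisfies
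$(1-\eps)\nu(G)-304\eta n\le\widehat\nu\le w(M)$. Mate queries are answered
from $M$, which is fixed by the random choices and the stored data.

In the matrix model, take $\Delta=n$ in the time bounds. In the list model,
take $\Delta=\bar d/\eta$ and ignore the edges at vertices of larger degree.
There are at most $\eta n$ such vertices, and degree queries recognize them.
A probe of the remaining graph takes $O(\Delta)$ time. Rescaling $\eta$ by a
constant completes the proof.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
(a) We use the random contraction of~\cite{AKL16}. Read all degrees. If $G$
has at most $n^{3/2}$ edges, read it and run the linear-time approximation
scheme of~\cite{DP14}. Otherwise $\nu:=\nu(G)\ge\sqrt n/2$.

For each power of two $k\in[\sqrt n,n]$, map the vertices independently to $k$
random buckets and contract each bucket, dropping loops and repeated edges.
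This cannot increase the matching number. With high probability, each probe
of the contracted graph costs $\tO(n^2/k)$ time. Run Theorem~\ref{thm:main}
with $\eta=\eps^2/800$ on these graphs and on $G$. Take the median of
$O(\log n)$ runs for each graph, and return the largest median. With $\delta$
as in that theorem, the total time is $\tO(n^{2-\delta/2})$.

Let $k_0=400\nu/\eps$. If $n<2k_0$, the run on $G$ has additive error at most
$\eps\nu$. Otherwise, consider the power of two $k\in[k_0,2k_0)$, for which
the additive error is also at most $\eps\nu$. Fix a maximum matching. Each of
its edges has an endpoint sharing a bucket with another matched vertex with
probability at most $4\nu/k\le\eps/100$. So, with probability at least
$0.99$, at least $(1-\eps)\nu$ of its edges survive as a matching. The answer
lies in $[(1-3\eps)\nu,\nu]$, and we rescale $\eps$.

(b) Give each edge of the complete bipartite graph a weight of one minus its
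cost. Some maximum weight matching is perfect, so the distance is $1-\nu/n$.

(c) For a function $f$, create vertices $v^-,v^+$ for each element $v$, and
join $u^-$ to $v^+$ when $u\prec v$. Give each of these vertices a private
pendant vertex. The pendant edge is present at $v^-$ if $f(v)=0$, and at
$v^+$ if $f(v)=1$. A probe of this graph needs one value of $f$. Some maximum
matching uses all $n$ pendant edges, and the edges disjoint from them are the
violated pairs. The maximum number of disjoint violated pairs equals the
number of values that must be changed to make $f$ monotone~\cite{FLN02}. So
the relative distance is $\nu/n-1$.
\end{proof}

\section{An exponent linear in the accuracy}\label{sec:ors}

The exponential loss above arises because $d_i$ grows with the cost of a
price. Here we find one sparse subgraph before any prices are computed. Let
$G$ be unweighted, and put $r=\lceil\eta n\rceil$ and $t=\ORS(2n,r)$.

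\subsection{A sparse subgraph from an edge sample}

\begin{lemma}\label{lem:cover}
Let $H$ contain each edge of $G$ independently with probability $1/D$, where
$D\ge1$. From $H$ alone, one can compute a set $P$ of vertex pairs such that
$F=E\cap P$ satisfies $\nu(F)\ge\nu(G)-6r$. With probability $1-o(1)$, also
$|F|\le3tDn$.
\end{lemma}
\begin{proof}
Throughout, $A$ and $B$ are disjoint vertex sets. Starting from empty sets
$P_1,P_2$, apply each of the following rules for as long as possible.
\begin{enumerate}[label=(\roman*)]
\item If no pair of $P_1$ joins $A$ and $B$, but $r$ disjoint edges of $H$ do,
add these $r$ edges to $P_1$.
\item If no edge of $H$ joins $A$ and $B$, but $r$ disjoint pairs outside $P_2$
do, add \emph{all} pairs joining $A$ and $B$ to $P_2$.
\end{enumerate}
The pairs in rule (ii) need not be edges of $G$. Let $P=P_1\cup P_2$.

\emph{Size.} Lift the $r$ disjoint pairs $(a,b)\in A\times B$ of each
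application to a matching with edges $(a,1)(b,2)$ on $V\times\{1,2\}$. Under
rule (ii), no edge of a later matching lies within the vertex set of an
earlier one. Under rule (i), the same holds in reverse order. Each rule is
therefore applied at most $t$ times.

There are $3^n$ choices of $(A,B)$. With probability at least
$1-3^ne^{-2n}$, every choice joined by no edge of $H$ is joined by at most
$2Dn$ edges of $G$. Then $|F|\le tr+2tDn\le3tDn$.

\emph{Matching number.} Suppose that no edge of $F$ joins $A$ and $B$. Since
rule (i) does not apply, a maximal matching of $H$ between them has fewer than
$r$ edges. Delete its vertices. No edge of $H$ joins the remaining sets, and
every edge of $G$ joining them lies outside $P_2$. Since rule (ii) does not
apply, fewer than $r$ disjoint edges of $G$ join them. Thus fewer than $3r$
disjoint edges of $G$ join $A$ and $B$.

By the Tutte--Berge formula, some $S\subseteq V$ satisfies
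$\nu(F)=|S|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the components
of $(V,F)$ after $S$ is deleted. A maximum matching of $G$ therefore has at
least $\nu(G)-\nu(F)$ edges between different components. Assign each
component to $A$ or $B$ at random. No edge of $F$ joins $A$ and $B$, while half
of those matching edges do in expectation. Hence $\nu(G)-\nu(F)\le6r$.
\end{proof}

\subsection{A schedule that does not grow}

\begin{proof}[Proof of Theorem~\ref{thm:ors}]
Let $d=n^{\eps/8}$ and $D=\eta d/(6t)$. If $D<1$, the claimed bound allows us
to read all of $G$. Otherwise, draw $H$ with
$O(n^2/D)=O(t\,n^{2-\eps/8})$ queries. In the list model, sample each list
position with probability $1/D$, and keep an edge only if it was found at its
smaller endpoint.

Compute $P$ by Lemma~\ref{lem:cover}. Obtain $F'$ from $F$ by removing the
edges at vertices of $F$-degree above $d$. There are at most
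$6tDn/d=\eta n$ such vertices. A probe of $F'$ costs at most $d+1$ probes of
$G$.

Run the estimator of Section~\ref{sec:est} on $F'$, with its accuracy
parameter rescaled to give additive error $\eta n$, and with the schedule
\[
K=R,\qquad\Lambda_1=1,\qquad\lambda_i=d^{1/R}.
\]
Now $d_i=d$, and the constant rates $a_i=1/d$ are explicit and valid on $F'$
for all prices. Moreover, $\Lambda_{T+1}\le d^{1+1/\eps}$. By
Proposition~\ref{prop:cost}, the number of probes of $G$ is
$\tO(d^{5+4/\eps})\le\tO(n^{7/8})$. These probes take $O(n^{2-\eps/8})$
queries. The total additive error is at most $6r+2\eta n\le9\eta n$.
\end{proof}

\section{Conclusion and open questions}

Lazy evaluation makes the cost of a stage a fixed power of the factor by
which it raises the rates. The number of price updates then drops out of the
exponent. What remains is the cost of finding initial rates.

\paragraph{An unconditional polynomial exponent.}
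Does $n^{2-\poly(\eps)}$ hold without any assumption on Ruzsa--Szemer\'edi
graphs? In our proof, the exponential dependence enters only through the
$\tO(n/d)$ membership tests of Lemma~\ref{lem:peel}, which force $d$ to exceed
the cost of a price. Rates that are computed locally, with far fewer tests,
might avoid this loss.

\paragraph{Running time.}
The rules in Lemma~\ref{lem:cover} search over all pairs of vertex sets. Can
the query bound of Theorem~\ref{thm:ors} also be achieved as a time bound?

\end{document}
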